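\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\gc}{\Gamma_{\mathcal C}}
\newcommand{\n}{\mathfrak n}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Milnor fiber boundary in polar coordinates]
{The Milnor fiber boundary of a non-isolated surface singularity in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection*{Motivation, goal and method}

\begin{para}
The topology of surface singularities rests on two classical facts. By Mumford \cite{Mu}, the link of a normal surface singularity is a plumbed 3-manifold, described by a resolution graph. By Milnor \cite{Mi}, the link of an isolated hypersurface singularity is also the boundary of the Milnor fiber $F$. If the singular locus of $f:(\CC^3,0)\to(\CC,0)$ is a curve, the second fact fails: $\partial F$ is still a smooth oriented 3-manifold, but the link is singular.

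Michel and Pichon announced in \cite{MP1} that $\partial F$ is nevertheless a graph manifold, and proved it in \cite{MP2}. N\'emethi and Szil\'ard \cite{NS}, who gave the first complete proof, also determined the graph. They complete $f$ to an isolated complete intersection singularity (ICIS) $(f,g)$ and single out a curve $\C$ in an embedded resolution of $\{fg=0\}$. Their \emph{Main Algorithm} turns the decorated dual graph $\gc$ of this curve into a plumbing graph of $\partial F$, which also carries the binding and the multiplicities of Caubel's open book $\arg g$ \cite{Ca}.

Their proof presents $\partial F$ as the link of the real analytic germ $\{f=|g|^k\}$, $k\gg0$. The strict transform of this germ is normalized and then compared, chart by chart, with complex surface singularities, whose resolutions are glued in. Curmi \cite{Cu} extended this method to singular ambient spaces. Fern\'andez de Bobadilla and Menegon Neto \cite{FM} obtained the graph manifold property more quickly, from the vertical monodromies, but their argument does not give the graph.
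\end{para}

\begin{para}
Our goal is a short proof of the whole theorem \cite[10.2.10]{NS}, restated below as Theorem \ref{main}. No auxiliary singular space is used, so nothing has to be normalized or resolved beyond the given embedded resolution. The proof has three ingredients.
\begin{enumerate}
\item Pass to polar coordinates along the total transform of $\{fg=0\}$. Then \emph{the set $\{\arg f=0\}$ above $\C$ is the exterior of the binding in $\partial F$}. The identification is made by two flows (Proposition \ref{model}).
\item Locally $\arg f=0$ is one linear equation in two or three angles. Its solutions are circles above the smooth points of $\C$ and tori above the double points. The numbers and the signs in the algorithm are read from this equation (\ref{pieces} and \ref{tori}).
\item The part of $\C$ over which a non-trivial covering can occur is a forest of rational curves. This is why $\gc$ determines the output. In \cite[Ch.~7]{NS} it is deduced from the structure of ruled surfaces and a further graph covering. We deduce it from a winding number (Proposition \ref{forest}).
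\end{enumerate}
\end{para}

\begin{para}\label{facts}
The curve $\C$, the graph $\gc$ and the algorithm are those of N\'emethi and Szil\'ard, as is the use of the slices $\{g=t\}$ in Proposition \ref{forest}. Polar coordinates along a divisor, or the \emph{real oriented blow-up}, were introduced by A'Campo \cite{AC} to study Milnor fibrations. See \cite{PP2} for their later uses on links and Milnor fibers. Here they are applied to two functions at once, above a curve of codimension two. Lemma \ref{tau} is Milnor's argument \cite[\S\S4--5]{Mi}, carried out on the strata of the resolution. The lemmas of Section \ref{prelim} are known, cf.\ \cite{Neu,PP1,Ne}, and we include their proofs.

Apart from elementary topology and Ehresmann's fibration theorem, we quote the following three facts.
\begin{enumerate}
\item[(F1)] If $p$ lies in the closure of a semianalytic set $Z$, there is a real analytic arc $p(s)$ with $p(0)=p$ and $p(s)\in Z$ for $s>0$ \cite{Lo}.
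\item[(F2)] A proper bimeromorphic holomorphic map between smooth surfaces is, locally on the target, a finite composition of point blow-ups \cite[III.4]{BHPV}.
\item[(F3)] If the critical locus of $f:(\CC^3,0)\to(\CC,0)$ has dimension at most one, then $F$ is connected \cite{KM} and has the homotopy type of a complex of dimension at most two \cite[\S5]{Mi}. Hence $H_1(F,\partial F)\cong H^3(F)=0$, and $\partial F$ is connected.
\end{enumerate}
\end{para}

\section{Preliminaries}\label{prelim}

\subsection*{Plumbed 3-manifolds. Multiplicities}

\begin{para}
We use the conventions of \cite{Neu} and \cite[\S4.1]{NS}. A non-arrowhead vertex $v$ of a connected plumbing graph stands for the oriented circle bundle $M_v$ of Euler number $e_v$ over a closed oriented surface of a given genus. For each end of an edge at $v$ one removes a fibered solid torus $D\times S^1$. An edge of sign $\epsilon=\pm1$ glues two of the resulting boundary tori by $\epsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If the edge leads to an arrowhead, the solid torus is kept, and its core, oriented as $\epsilon$ times the fiber, is a component of a link $K$. A double arrow denotes the Hopf link in $S^3$ with linking number $\epsilon$, and we let a lone arrowhead denote the unknot.

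Let $h_v$ be the fiber of $M_v$, or the positive meridian if $v$ is an arrowhead. If an edge joins $v$ to $v'$, the corresponding curve $\partial D$ in $M_v$ has class $\epsilon h_{v'}$. By the definition of the Euler number, in the homology of the punctured bundle one has
\begin{equation}\label{euler}
e_vh_v+\sum\epsilon\,h_{v'}=0,
\end{equation}
the sum being over the ends of edges at $v$.\footnote{Thus a loop counts twice. In \cite[\S4.1]{NS} loops are left out of this sum, which gives the self-intersection of the immersed base surface instead of the Euler number of $M_v$. The two numbers agree at every vertex without loops.}
The \emph{multiplicity system} of a map from the complement of $K$ to $S^1$ consists of its degrees on the classes $h_v$. These degrees also satisfy \eqref{euler}.
\end{para}

\begin{lemma}\label{plumb}
Let $K$ be an oriented link in a closed connected oriented 3-manifold $M$. Suppose that disjoint tori cut the exterior of $K$ into connected oriented circle bundles $N_v$ with fibers $h_v$, and that the pieces adjacent to $K$ are collars fibered by positive meridians. Orient each cutting torus $T$, lying between $N_v$ and $N_{v'}$, as the boundary of $N_v$. Suppose that classes
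$$h_v=h_0,\ h_1,\ \dots,\ h_{s+1}=h_{v'}\ \in H_1(T)\quad\text{with}\quad h_t\cdot h_{t+1}=\pm1$$
are given. Then, for suitable Euler numbers, $(M,K)$ has the following plumbing graph. Each collar gives an arrowhead, and each other piece gives a vertex with the genus of its base. Each $T$ gives a string with edge signs $h_t\cdot h_{t+1}$, whose $s$ inner vertices have genus zero and fibers $h_1,\dots,h_s$.
\end{lemma}

\begin{proof}
Replace $T$ by $s+1$ parallel tori, and fiber the layers between them by circles of classes $h_1,\dots,h_s$. This reduces the statement to $s=0$. The sign $\epsilon=h_v\cdot h_{v'}$ is symmetric in $v$ and $v'$, because exchanging them also reverses $T$.

On the boundary of a punctured bundle one has $h_v\cdot\partial D=1$. Since $h_v\cdot\epsilon h_{v'}=1$, we can close $N_v$ to a bundle $M_v$ by attaching fibered solid tori with $\partial D=\epsilon h_{v'}$. After doing this on both sides of $T$, the gluing is $\epsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in homology, hence up to isotopy. If $N_{v'}$ is a collar, the solid torus attached to $N_v$ has the same meridian as the neighbourhood of the corresponding component of $K$, so the two can be identified. The positive meridian is $\epsilon\,\partial D$, so this component is oriented by $\epsilon h_v$. Two adjacent collars give a Hopf link.
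\end{proof}

\subsection*{Strings}

\begin{para}\label{strings}
Take integers $a,b\ge0$ and $c>0$ with $\gcd(a,b,c)=1$. Set $d=\gcd(a,c)$ and
$$L=\{(\alpha,\beta,\gamma)\in\Z^3: a\alpha+b\beta=c\gamma\}.$$
There is a unique $q$ with $0\le q<c/d$ and $c\mid aq+bd$. Expand $(c/d)/q$ as the continued fraction $k_1-1/(k_2-\dots-1/k_s)$ with all $k_t\ge2$; if $q=0$, put $s=0$. Define $\ell_t=(\alpha_t,\beta_t,\gamma_t)\in L$ by
$$\ell_0=\Big(\frac cd,0,\frac ad\Big),\qquad \ell_1=\Big(q,d,\frac{aq+bd}c\Big),\qquad \ell_{t+1}=k_t\ell_t-\ell_{t-1}\quad(1\le t\le s).$$
The string $Str^\epsilon(a,b;c\,|\,i,j;k)$ has ends $0$ and $s+1$, inner vertices $1,\dots,s$ of genus zero, and sign $\epsilon$ on every edge. The vertex $t$ has multiplicity $i\alpha_t+j\beta_t+k\gamma_t$. This is the string of \cite[\S4.3]{NS}, where the entries of $\ell_t$ appear as the vanishing orders of $x,y,z$ on the resolution of $x^ay^b+z^c=0$.
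\end{para}

\begin{lemma}\label{lattice}
The pairs $(\ell_t,\ell_{t+1})$ are bases of $L$, all with the same orientation. Moreover, $\alpha_0>\dots>\alpha_{s+1}=0$ and $0=\beta_0<\dots<\beta_{s+1}$.
\end{lemma}

\begin{proof}
The projection $\beta:L\to\Z$ has kernel $\Z\ell_0$, and its values are divisible by $d$ because $\gcd(b,d)=1$. So $(\ell_0,\ell_1)$ is a basis. The recursion preserves $\ell_t\wedge\ell_{t+1}$. The $\alpha_t$ are the successive remainders in the continued fraction expansion, and the $\beta_t$ increase because $k_t\ge2$.
\end{proof}

\subsection*{Cyclic coverings}

A \emph{cyclic covering} of a finite graph $\Gamma$ is a finite graph over $\Gamma$ with a $\Z$-action that permutes transitively the lifts of each vertex and of each edge. The numbers $\n_v$ and $\n_e$ of these lifts are its \emph{covering data}.

\begin{lemma}\label{unique}
If the vertices with $\n_v>1$ span a forest, then a cyclic covering is determined up to isomorphism by its covering data.
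\end{lemma}

\begin{proof}
By transitivity, an edge can be lifted starting from any lift of one of its ends. Lift each tree of the forest in this way, edge by edge from a root. Every remaining edge has an end with only one lift; lift it starting from the chosen lift of its other end. We obtain a section of the covering. Its translates label the lifts of $v$ by $\Z/\n_v$ and those of $e=(v,v')$ by $\Z/\n_e$, so that $(e,i)$ joins $(v,i)$ to $(v',i)$. This description depends only on the covering data.
\end{proof}

\section{The graph $\gc$}

\subsection*{The definition. Local equations}

\begin{para}\label{setup}
Let $(f,g):(\CC^3,0)\to(\CC^2,0)$ be an ICIS, and write $V_f$, $V_g$ for the zero sets. Thus $df\wedge dg\neq0$ along the curve $V_f\cap V_g$ away from $0$. The critical locus $\Sigma$ of $f$ meets $V_g$ only at $0$, so $\dim\Sigma\le1$. Fix an embedded resolution $r:X\to U$ of $V_f\cup V_g$, that is, a proper map from a complex manifold to a small neighbourhood $U$ of $0$ for which $r^{-1}(V_f\cup V_g)$ is a normal crossing divisor. As in \cite{NS}, $r$ is an isomorphism over the complement of $\operatorname{Sing}V_f\cup\operatorname{Sing}V_g$. We keep the letters $f,g$ for the pull-backs, and set $\rho=\|r\|^2$.

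In $X$, let $B=\{g=0\}$, let $A$ be the union of the other components of $\{fg=0\}$, and let
$$\C=A\cap B.$$
A component of $\C$ has \emph{weight} $(m;n,\nu)$ if, in suitable coordinates at its generic point,
\begin{equation}\label{chart0}
f=u^mv^n,\qquad g=v^\nu\qquad(m,\nu>0,\ n\ge0).
\end{equation}
The other points of $\C$ are the ordinary double points at which three branches of $\{fg=0\}$ meet. At such a point $\C=\{x=z=0\}\cup\{y=z=0\}$ and
\begin{equation}\label{chart1}
f=x^ay^bz^c,\qquad g=x^iy^jz^k.
\end{equation}
No units are needed in these formulas: absorb the unit of $g$ in an equation of a branch of $B$, and then the unit of $f$ in an equation of a branch of $A$. A double point has one of two types, and we attach a sign $\epsilon$ to each. In the table the first weight is that of $\{x=z=0\}$.
$$
\begin{array}{c|c|c|c|c|c}
\text{type}&A&\text{weights}&(a,b,c)&(i,j,k)&\epsilon\\ \hline
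1&z=0&(m;n,\nu),\ (m;n',\nu')&(n,n',m)&(\nu,\nu',0)&+1\\
2&xy=0&(m;n,\nu),\ (m';n,\nu)&(m,m',n)&(0,0,\nu)&-1
\end{array}
$$

The graph $\gc$ is the dual graph of $\C$, decorated by the weights, the types and the genera $g_v$ of the normalized compact components. Its arrowheads are the non-compact components. These are the strict transforms of the branches of $V_f\cap V_g$, and have weight $(1;0,1)$.

The compact set $A\cap r^{-1}(0)$ lies in $\C$. Cover it by finitely many charts \eqref{chart0} and \eqref{chart1}, centered on it and as small as we wish. Since $r$ is proper, they cover $A\cap\{\rho\le R^2\}$ for small $R$. From now on $R$ is such a radius, and $S=\{\rho=R^2\}$.
\end{para}

\subsection*{The vertices with $m>1$}

\begin{proposition}\label{forest}
The vertices of $\gc$ with $m>1$ have genus zero and span a forest.
\end{proposition}

\begin{proof}
Take the components of $A$ along which $f$ vanishes to order greater than one, and let $E$ be the part of their union where $\rho\le R^2$ and $|g|<\eta$. Then $r(E)\subset\Sigma$. Hence $E_0=E\cap B$ lies in $r^{-1}(0)$; it is the compact nodal curve formed by the components with $m>1$. Its first Betti number is twice the sum of their genera plus the number of independent cycles in their dual graph. So we must show that $H_1(E_0)$ is torsion.

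For small $\eta$, the map $g:E\to\{|t|<\eta\}$ is proper, and the finite polyhedron $E_0$ is a retract of $E$. The local equations show that, off $B$, the function $g$ is a submersion on each branch of $A$ and on each intersection of branches. Therefore $g$ fibers $E\setminus E_0$ over the punctured disc.

For $0<|t|<\eta$, let $p$ be one of the finitely many points of $\Sigma\cap\{g=t\}$. Since $dg\ne0$ along $r^{-1}(p)$, the levels $\{g=t\}$ in $X$ and in $U$ are smooth near $r^{-1}(p)$ and near $p$. By (F2), $r^{-1}(p)$ is a point or a tree of smooth rational curves. The fiber $E\cap\{g=t\}$ is a union of irreducible components of such trees, so its connected components are simply connected. Consequently a loop in $E\setminus E_0$ is contractible if $g$ has winding number zero along it.

Now let $\gamma$ be a loop in $E_0$, based at the center of a chart \eqref{chart0}. Every point of $E_0$ has small contractible neighbourhoods in $E$ in which the complement of $E_0$ is connected and dense. Thus $\gamma$ can be pushed, within $E$, to a loop $\gamma'$ in $E\setminus E_0$ based in the same chart. Let $\mu$ be the small circle $|v|=\mathrm{const}$ through the new base point. It is contractible in $E$, and $g$ winds $\nu>0$ times along it. If $g$ winds $l$ times along $\gamma'$, then $(\gamma')^\nu\mu^{-l}$ is contractible. Hence $\nu[\gamma]=0$ in $H_1(E)$, and therefore in $H_1(E_0)$.
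\end{proof}

\section{The Main Algorithm}

We state the algorithm of \cite[\S10.2]{NS}. The notation \eqref{chart1} allows us to treat the two types of edges together. As in \cite{NS}, we assume that $c>0$ for every edge. This is called Assumption~B there; we remove it in \ref{vanishing}.

\begin{para}{\bf Step 1. The covering graph.}
For an edge $e$, and for a vertex $v$ of weight $(m;n,\nu)$, put
$$\n_e=\gcd(a,b,c),\qquad d_v=\gcd(m,n),\qquad \n_v=\gcd\big(d_v,\ \n_e\ \text{for all $e$ at $v$}\big).$$
Take a cyclic covering of $\gc$ with these data. An arrowhead is covered by one arrowhead of multiplicity $1$. The vertices above a non-arrowhead $v$ receive the multiplicity $m\nu/d_v$ and the genus $\tilde g_v$ given by
\begin{equation}\label{genus}
\n_v(2-2\tilde g_v)=d_v(2-2g_v-\delta_v)+\sum\n_e .
\end{equation}
Here $\delta_v$ is the number of ends of edges at $v$, and the sum runs over these ends.
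\end{para}

\begin{para}{\bf Step 2. The strings.}
Replace each edge above $e$ by
$$Str^\epsilon\Big(\frac a{\n_e},\frac b{\n_e};\frac c{\n_e}\ \Big|\ i,j;k\Big),$$
with the end $0$ placed at the vertex above $\{x=z=0\}$.
\end{para}

\begin{para}{\bf Step 3. The Euler numbers.}
Compute them from the multiplicities by \eqref{euler}. Call the resulting graph $G$.
\end{para}

\begin{theorem}[N\'emethi--Szil\'ard]\label{main}
The covering in Step 1 exists and is unique, so $G$ is well defined. Let $F=\{p\in\CC^3: f(p)=\delta,\ \|p\|\le R\}$ with $0<\delta\ll R\ll1$, and let $K=\partial F\cap V_g$. Then $G$ is an orientable plumbing graph of the oriented pair $(\partial F,K)$, and its multiplicities are those of the open book $\arg g:\partial F\setminus K\to S^1$. In particular, $G$ without its arrowheads and multiplicities is a plumbing graph of $\partial F$.
\end{theorem}

\section{Proof of the Main Algorithm}

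\subsection*{The guiding idea. Polar coordinates}

\begin{para}
Let $\pi:\wt X\to X$ be the real oriented blow-up of $\{fg=0\}$. In each chart, a coordinate $z$ that defines a branch of this divisor is replaced by $(|z|,\theta_z)\in[0,\infty)\times\mathbb R/2\pi\Z$. Multiplication of $z$ by a unit is a smooth change of these coordinates. So $\wt X$ is a manifold with corners, and $\pi$ is proper. The functions $|f|$, $|g|$, $\arg f$, $\arg g$ extend smoothly to $\wt X$. We call the local hypersurface $\{|z|=0\}$ an \emph{$A$-face} or a \emph{$B$-face}, according to the branch below it. A tilde denotes preimage under $\pi$. Put
$$W=\wt A\cap\{\rho\le R^2\},\qquad P=W\cap\wt B,\qquad Y=P\cap\{\arg f=0\}.$$
Thus $P$ lies above $\C$. We shall move $Y$ first along $W$ to the sphere, and then along the sphere to the level $f=\delta$, keeping both arguments fixed.
\end{para}

\subsection*{The first step. Two flows}

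\begin{lemma}\label{tau}
Let $R$ be small and $p\in A\cap S$. Near $\pi^{-1}(p)$ there is a vector field $\tau$, tangent to all faces, which annihilates $|f|$, $\arg f$ and $\arg g$, and satisfies $\tau|g|\ge0$ and $\tau\rho>0$.
\end{lemma}

\begin{proof}
If $p\in B$, then $f$ and $g$ are part of a coordinate system $(f,g,w)$ at $p$. The curve $V_f\cap V_g$ is transversal to small spheres, so a constant field in a suitable $w$-direction works.

For $p\notin B$, consider one of the charts of \ref{setup}. Let $H$ be a branch of $A$ in it, or the intersection of two branches. On $H\setminus B$ the form $d\log g$ does not vanish. Let $Z\subset H\setminus B$ be the semianalytic set where
$$\partial\rho|_H=\lambda\;d\log g|_H\quad\text{for some $\lambda$ with }\operatorname{Re}\lambda\le0 .$$
Suppose that the center of the chart is in the closure of $Z$, and take an arc $p(s)$ as in (F1). Write $r(p(s))=\mathbf a s^k+\cdots$ and $g(p(s))=bs^l+\cdots$, with $\mathbf a,b\neq0$ and $k,l\ge1$. Evaluating both forms on $p'(s)$ gives
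$$\lambda(s)=\frac kl\,\|\mathbf a\|^2s^{2k}\,(1+O(s)),$$
whose real part is positive for small $s>0$. This is a contradiction. So we may choose the charts so small that all the sets $Z$ are empty.

Now let $H$ be the intersection of the branches of $A$ through $p$. On $T_pH$ the complex linear forms $\partial\rho$ and $d\log g$ are either independent, or proportional with $\operatorname{Re}\lambda>0$. In both cases some $\tau\in T_pH$ has $d\log g(\tau)=1$ and $d\rho(\tau)=2\operatorname{Re}\partial\rho(\tau)>0$. Choose coordinates at $p$ in which $f$ is a monomial in the equations of the branches of $A$, and $\log g$ is one of the remaining coordinates. Extend $\tau$ as a constant field, and lift it to $\wt X$.
\end{proof}

On $S$ the function $f$ vanishes only along $A$, because $(f,g,w)$ are coordinates at the points of $S$ where $f=g=0$. So for small $\delta$ the compact set $S\cap\{|f|\le\delta\}$ lies in any prescribed neighbourhood of $A\cap S$. In particular $r$ identifies $S\cap\{f=\delta\}$ with $\partial F$, which is smooth by the lemma, and $g$ is a normal coordinate along $K$. Hence
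$$N=\wt S\cap\{|f|=\delta,\ \arg f=0\}$$
is $\partial F$ with $K$ replaced by its bundle of normal directions. It is the exterior of $K$.

\begin{proposition}\label{model}
There is a homeomorphism $\Psi:Y\to N$ that preserves $\arg g$ and has the following properties.
\begin{enumerate}
\item It is an immersion on the part of $Y$ above each local branch of $\C$.
\item Above a generic point of $\C$, the orientation of $\partial F$ corresponds to $d\arg g\wedge\omega$, where $\omega$ is a positive area form on $\C$.
\item The circles of $Y$ above the points of $\C\cap S$ are sent to meridians of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The vector fields.} There is a vector field $\xi$ near $W$ such that
\begin{itemize}
\item[(a)] $\xi$ annihilates $\arg f$ and $\arg g$;
\item[(b)] $\xi$ is tangent to the $A$-faces, points strictly inward along the $B$-faces, and $\xi|g|>0$ where $g\ne0$;
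\item[(c)] $\xi\rho>0$ on $\wt S$.
\end{itemize}
There is also a field $\zeta$ near $W\cap\wt S$ with $\zeta\rho=0$, which satisfies (a), and satisfies (b) with $(A,f)$ and $(B,g)$ exchanged.

Indeed, in a chart of \ref{setup} let $\xi_0$ and $\zeta_0$ be the sums of the fields $\partial/\partial|z|$ over the $B$-faces and over the $A$-faces, respectively. They satisfy the conditions that do not involve $\rho$. Near $\pi^{-1}(p)$, for $p\in A\cap S$, replace them by
$$\xi_0+\kappa\tau\quad(\kappa\gg0)\qquad\text{and}\qquad\zeta_0-\frac{\zeta_0\rho}{\tau\rho}\,\tau .$$
All the conditions are convex, so a partition of unity produces $\xi$ and $\zeta$.

\emph{The flows.} An orbit of $\xi$ in the compact set $W$ can be continued backward until it meets $\wt B$, and forward until it meets $\wt S$. Both happen in finite time. Otherwise the orbit would have a non-empty forward-invariant limit set on which $|g|$ is constant, whereas $|g|$ increases strictly along every orbit. By (b) and (c), the orbit meets each of $\wt B$ and $\wt S$ only once, and transversally. Following the orbits thus gives a continuous bijection $P\to W\cap\wt S$, which is a homeomorphism by compactness.

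The same argument applies to $\zeta$ and $|f|$ on $\wt S\cap\{|f|\le\delta\}$. It gives a homeomorphism $W\cap\wt S\to\wt S\cap\{|f|=\delta\}$. Both maps preserve the two arguments, so their composite restricts to a homeomorphism $\Psi:Y\to N$.

\emph{The three properties.} Each field is transversal to the faces where its orbits start and to the hypersurface where they stop. This gives (1).

Near a smooth point of $A\setminus B$ write $f=u^m$. There the sets $\{|f|=t,\ \arg f=0\}$, $t\ge0$, consist of sheets $\{|u|=t^{1/m},\ \theta_u=\mathrm{const}\}$. The other two coordinates give these sheets complex orientations that depend continuously on $t$. Put $W_0=W\cap\{\arg f=0\}$. Then the second flow carries the boundary orientation of $W_0\cap\wt S$ to that of $\partial F$. By (c), a frame of $Y$ is therefore positive exactly when $\xi$, followed by this frame, is positive in $W_0$. In the chart \eqref{chart0}, $W_0$ is oriented by $d|v|\wedge d\theta_v\wedge\omega$, while $\xi|v|>0$ along $Y$ and $\arg g=\nu\theta_v$. This gives (2).

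The first flow fixes the circle above a point of $\C\cap S$. For small $\delta$, the second flow moves it within a small chart $(f,g,w)$. The resulting curve in $\partial N$ projects into an arc of $K$, and $\arg g$ has degree one on it. This gives (3).
\end{proof}

\subsection*{The pieces of $Y$. The covering graph}

\begin{para}\label{pieces}
We count components by the homotopy sequence of a fibration. If $Z$ is connected and $\arg f:Z\to S^1$ is a fibration, then $\Z=\pi_1(S^1)$ permutes the components of $Z\cap\{\arg f=0\}$ transitively. Their number is the index of the image of $H_1(Z)$ in $\Z$. These actions are compatible with inclusions.

Above a double point $e$ of $\C$, the space $P$ is a 3-torus with $\arg f=a\theta_x+b\theta_y+c\theta_z$. So $Y$ contains $\n_e$ two-dimensional tori there. Cut $P$ and $Y$ along the fibers above all double points.

Let $C$ be the component belonging to a vertex $v$ of weight $(m;n,\nu)$. Let $\wh C$ be the normalization of $C\cap\{\rho\le R^2\}$, with each point above a double point replaced by its circle of directions. The piece $P_v$ of $P$ above $C$ is a bundle of 2-tori over $\wh C$. It has coordinates $(\theta_u,\theta_v,w)$ in the chart \eqref{chart0}, and $(\theta_x,\theta_z,|y|,\theta_y)$ along the branch $\{x=z=0\}$ in the chart \eqref{chart1}, where $\{a,c\}=\{m,n\}$.

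On each 2-torus, up to additive constants,
$$\arg f=m\theta_u+n\theta_v,\qquad \arg g=\nu\theta_v .$$
Hence $\arg f:P_v\to S^1$ is a fibration, and its fiber $Y_v$ meets each 2-torus in $d_v$ parallel circles. Orient them by the class $(-n,m)/d_v$. Then $\arg g$ increases along them and has degree $m\nu/d_v$, the multiplicity in Step~1. Thus $Y_v$ is an oriented circle bundle over a $d_v$-sheeted unramified covering $\wh C'\to\wh C$. The group $\Z$ acts on $\wh C'$ by deck transformations, transitively on each fiber.

\emph{The number of components.} If $m=1$, then $Y_v$ is connected and $\n_v=1$. If $m>1$, then $\wh C$ is planar by Proposition \ref{forest}. So $H_1(P_v)$ is generated by the homology of a 2-torus and by one $\theta_y$-circle for each end of an edge at $v$. On these generators $\arg f$ has the degrees $m$, $n$ and the various exponents $b$. Since $\n_e=\gcd(m,n,b)$, the space $Y_v$ has $\n_v$ components.

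\emph{The genus.} The components of $\wh C'$ are permuted transitively, so they have a common genus $\tilde g_v$. For compact $C$, the surface $\wh C'$ has Euler characteristic $d_v(2-2g_v-\delta_v)$. It has $\sum\n_e$ boundary circles, one for each boundary torus of $Y_v$. Capping them with discs gives \eqref{genus}.

\emph{The arrowheads.} For non-compact $C$, the set $C\cap\{\rho\le R^2\}$ is a disc, and only its center can be a double point. By (F3) and Proposition \ref{model}, $Y$ is connected, hence so is $\gc$. So the center is a double point, $\wh C$ is an annulus, and $\Psi(Y_v)$ is a collar fibered by positive meridians. The one exception is that $\gc$ is a lone arrowhead. In that case $N$ is a solid torus fibered over a disc by meridians of $K$, and $K$ is the unknot in $S^3$, as claimed.

Altogether, the dual graph of our decomposition of $Y$, with its $\Z$-action, is a cyclic covering of $\gc$ with the data of Step~1. Since $\n_v>1$ implies $m>1$, it is the only such covering, by Proposition \ref{forest} and Lemma \ref{unique}. By Proposition \ref{model}(1), $\Psi$ carries the decomposition to a smooth decomposition of $N$. As $\arg g$ increases along all the fibers, it is a submersion on $N$ and on $\partial N$, so it defines an open book.
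\end{para}

\subsection*{The strings. End of the proof}

\begin{para}\label{tori}
Let $T$ be one of the tori above a double point $e$. Divide $a,b,c$ by $\n_e$, keeping their names. In the basis given by the angles $(\theta_x,\theta_y,\theta_z)$,
$$H_1(T)=\{(\alpha,\beta,\gamma)\in\Z^3: a\alpha+b\beta+c\gamma=0\}.$$
The map $(\alpha,\beta,\gamma)\mapsto\epsilon(\alpha,\beta,-\gamma)$ is an isomorphism from the lattice $L$ of \ref{strings} onto $H_1(T)$. Let $h_t$ be the image of $\ell_t$. The degree of $\arg g$ on $h_t$ is
$$\epsilon(i\alpha_t+j\beta_t-k\gamma_t)=i\alpha_t+j\beta_t+k\gamma_t,$$
because $k=0$ in type 1 and $i=j=0$ in type 2. This is the multiplicity in Step~2. It is positive: by Lemma \ref{lattice}, $\alpha_t$ and $\beta_t$ are non-negative and not both zero, and we have $i,j>0$ in type 1 and $a,b,k>0$ in type 2.

The class $h_0$ is primitive, has no $\theta_y$-component, and has positive degree. So it is the oriented fiber of the piece above $\{x=z=0\}$. Likewise, $h_{s+1}$ has no $\theta_x$-component and is the oriented fiber of the piece above $\{y=z=0\}$.

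By Proposition \ref{model}(2), the first piece is oriented by $d\arg g\wedge d|y|\wedge d\theta_y$. Its outward normal along $T$ is $-\partial/\partial|y|$, so $T$ is oriented by $d\arg g\wedge d\theta_y$. Hence $h_0\cdot h_1$ has the sign of the $\theta_y$-component $\epsilon\beta_1$ of $h_1$. Lemma \ref{lattice} now gives
$$h_t\cdot h_{t+1}=\epsilon\qquad(0\le t\le s).$$

By Lemma \ref{plumb}, $(\partial F,K)$ has a plumbing graph with the vertices, genera, signs and multiplicities of Steps 1 and 2. Its Euler numbers satisfy \eqref{euler}. All multiplicities are positive, so this relation determines them, and they are those of Step~3. This proves Theorem \ref{main}.\qed
\end{para}

\section{A complement and an example}

\begin{para}\label{vanishing}{\bf Edges with $c=0$.}
In \cite{NS} these edges, all of type 2, are removed by a further blow-up or treated by a separate algorithm (Chapter~12). We used $c>0$ only in \ref{tori}, and the modification is immediate. If $c=0$, both pieces have the fiber $h_0=h_2=(0,0,1)$ on $T$. The class $h_1=(b,-a,0)$ completes it to a basis of $H_1(T)$. The orientation of $T$ found above gives $h_0\cdot h_1=-1$ and $h_1\cdot h_2=1$, and \eqref{euler} becomes $e_1h_1=0$. So Theorem \ref{main} holds without Assumption~B, if each edge above such an $e$ is replaced by a string with signs $-,+$ and one inner vertex, whose genus, Euler number and multiplicity are zero.
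\end{para}

\begin{example}
Let $f=xyz$ and $g=x+y+z$, and blow up the origin. Then $\gc$ is a triangle with weights $(1;3,1)$ and edges of type 2, with one arrowhead attached to each vertex. Each side has $(a,b,c)=(1,1,3)$, so
$$(\ell_0,\ell_1,\ell_2,\ell_3)=\big((3,0,1),\ (2,1,1),\ (1,2,1),\ (0,3,1)\big).$$
All multiplicities are $1$. Apart from its arrowheads, $G$ is a cycle with nine negative edges and Euler numbers $1,2,2,1,2,2,1,2,2$. With the opposite orientation, this is the graph of the coordinate triangle in $\mathbb P^2$ after six blow-ups of double points. Hence $\partial F$ is the 3-torus, in agreement with $\{xyz=\delta\}\cong(\CC^*)^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

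\bibitem{Ca} C. Caubel, \emph{Contact structures and non-isolated singularities}, in: Singularity Theory (Marseille, 2005), World Scientific, 2007.

\bibitem{Cu} O. Curmi, \emph{Topology of smoothings of non-isolated singularities of complex surfaces}, Math. Ann. 377 (2020); arXiv:1910.04145.

\bibitem{FM} J. Fern\'andez de Bobadilla and A. Menegon Neto, \emph{The boundary of the Milnor fibre of complex and real analytic non-isolated singularities}, Geom. Dedicata 173 (2014); arXiv:1106.4956.

\bibitem{KM} M. Kato and Y. Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, in: Manifolds (Tokyo, 1973), Univ. Tokyo Press, 1975, 131--136.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem{MP1} F. Michel and A. Pichon, \emph{On the boundary of the Milnor fibre of nonisolated singularities}, Int. Math. Res. Not. (2003); Erratum, ibid. (2004).

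\bibitem{MP2} F. Michel and A. Pichon, \emph{Carrousel in family and non-isolated hypersurface singularities in $\CC^3$}, J. Reine Angew. Math. 720 (2016); arXiv:1011.6503.

\bibitem{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IHES 9 (1961), 5--22.

\bibitem{Ne} A. N\'emethi, \emph{Resolution graphs of some surface singularities, I. Cyclic coverings}, Contemp. Math. 266 (2000), 89--128.

\bibitem{NS} A. N\'emethi and \'A. Szil\'ard, \emph{Milnor fiber boundary of a non-isolated surface singularity}, Lecture Notes in Math. 2037, Springer, 2012; arXiv:0909.0354.

\bibitem{Neu} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

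\bibitem{PP1} P. Popescu-Pampu, \emph{The geometry of continued fractions and the topology of surface singularities}, Adv. Stud. Pure Math. 46 (2007), 119--195.

\bibitem{PP2} P. Popescu-Pampu, \emph{An introduction to real oriented blowups in toric, toroidal and logarithmic geometries}, arXiv:2507.11982.

\end{thebibliography}

\end{document}
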